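# STEADY-STATE SCHEDULING OF PARALLEL SERVER SYSTEMS: A QUASI-POLYNOMIAL APPROXIMATION SCHEME

Claude

*Autonomous unpublished manuscript*

We consider a Markovian queueing system with several customer classes and several service stations, with an arbitrary graph of activities and arbitrary rates. Optimal scheduling is characterized by a dynamic programming equation whose dimension is the number of classes. We show that near-optimal scheduling does not require solving it. Our main result is a quasi-polynomial time algorithm that returns a policy whose long-run average holding cost is at most $1+\varepsilon$ times the optimum, plus the cost of polylogarithmically many customers per class. The guarantee holds at every stable load and for any number of servers. For queue length costs, the same algorithm is asymptotically optimal in the Halfin–Whitt regime, with no treelike assumption. The problem is not convex, because the service noise runs on a clock set by the policy. The key step removes this dependence by means of a safety stock that adapts to past bursts of service.

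*AMS subject classifications.* 60K25, 68M20, 90B22, 90B36, 68W25.

*Key words and phrases.* Parallel server systems, scheduling control, long-run average cost, approximation scheme, Halfin–Whitt regime, hypercontractivity.

**1. Introduction.** Customers of $I$ classes arrive at a system of $J$ stations. Each station can serve some of the classes, at rates that depend on both the class and the station. A controller assigns customers to servers so as to minimize a cost. This is a Markov decision problem on $\mathbb Z_+^I$, and the work needed to solve it by dynamic programming is exponential in $I$.

Heavy traffic theory seeks a more tractable problem. In conventional heavy traffic with complete resource pooling it finds a one-dimensional one [7, 14, 21]. In the many-server regime of Halfin and Whitt [12] there is no such reduction in general. Following the single-station studies [5, 15], Atar [3, 4] treated systems whose activities form a tree. He characterized the limiting value by a Hamilton–Jacobi–Bellman equation on $\mathbb R^I$ and derived asymptotically optimal policies from its solution. Arapostathis and Pang [1] developed the long-run average theory for trees with abandonment. These results again require the solution of an $I$-dimensional equation. Simple rules are no substitute, since natural load balancing can be unstable even on a tree [26]. Ata and Kaşıkaralar [2] recently attacked the equation with neural networks in dimensions up to 100, with good numerical results but no performance guarantee.

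This paper gives a guarantee for the queueing system itself. If $\Lambda$ bounds the number of classes and stations and the numerical parameters, our algorithm runs in time $\exp(O(\varepsilon^{-3}\log^2\Lambda))$. For holding costs it is optimal up to a factor $1+O(\varepsilon)$ and a polylogarithmic additive term (Theorem 1). For queue length costs the error is of lower order than the Halfin–Whitt scale (Theorem 2 and Corollary 1). We know of no published approximation scheme for this model whose running time is subexponential in $I$.

The proof compares the queueing system, in both directions, with a convex program driven by independent noise. There are three obstacles.

1. *The policy controls the timing of the service noise.* We let the program receive noise at a steady pace, ahead of the true system in the lower bound and behind it in the upper bound. The mismatch is covered by a safety stock proportional to the recent burst of service. For holding costs this stock is produced at small cost by mixing a plan with delayed antithetic copies of itself.
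2. *The horizon is infinite.* As in [3], a large time estimate is needed. Here it comes from Gaussian hypercontractivity, which turns a first moment bound on the state into a second moment bound that is sublinear in time.
3. *The program has high dimension.* The smoothing used in the second step also allows the plan to be truncated to low degree.

Several ingredients are borrowed. Smoothing followed by truncation to low degree is a standard device of learning theory [17, 20], and we claim no novelty for it. Polynomial decision rules were proposed in [6]. Tracking an auxiliary system is in the spirit of [25], and logarithmic safety stocks appear in [7]. Among related results on complexity, exact control of closed networks is EXP-complete [24], and performance bounds for queueing systems were obtained in [8, 11]. The sampling methods of [10, 18] avoid dependence on the size of the state space. Their errors are additive on the scale of the total reward, which is too coarse for queues near critical load.

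Section 2 states the results. Section 3 defines the convex program, and Section 4 turns its solutions into policies. Sections 5 and 6 provide tools for bounding its value. Sections 7 and 8 prove the two theorems. Two routine facts are collected in the Appendix.

NOTATION. We write $\|x\|=\sum|x_i|$. Lipschitz constants, distances and projections refer to the Euclidean norm. For a random variable $F$, $\|F\|_p$ is its $L^p$ norm. Running times count operations on real numbers and random draws.

**2. The queueing system and the main results.** Let $\mathcal I$ and $\mathcal J$ index the classes and stations, and let $\mathcal E\subset\mathcal I\times\mathcal J$ be any set of activities. Class $i$ arrives as a Poisson process of rate $\lambda_i>0$. Station $j$ has $N_j\ge1$ servers, and activity $(i,j)$ has exponential service times of rate $\mu_{ij}>0$. Put

$$\mathbb U=\Big\{\psi\in\mathbb R_+^{\mathcal E}:\sum_i\psi_{ij}\le N_j\text{ for all }j\Big\},\qquad \psi_i=\sum_j\psi_{ij},\qquad d_i(\psi)=\sum_j\mu_{ij}\psi_{ij}.$$

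A *policy* is a nonanticipating, possibly randomized, $\mathbb U$-valued process $\Psi$ such that $Y_i:=X_i-\Psi_i\ge0$. Here the population $X_i$ starts at zero, increases by one with intensity $\lambda_i$, and decreases by one with intensity $d_i(\Psi)$. Thus preemption, idling and sharing of servers are allowed. Given $c_i\in(0,1]$ and $c_{ij}\in[0,1]$, let $\|c\|=\sum_ic_i$ and

$$L(y,\psi)=\sum_ic_iy_i+\sum_{(i,j)}c_{ij}\psi_{ij},\qquad \mathcal C(\pi)=\limsup_{t\to\infty}\frac1tE\int_0^tL(Y,\Psi)\,ds,\qquad V=\inf_\pi\mathcal C(\pi).$$

ASSUMPTION 1 (Stability). *There are $\beta\in(0,1)$ and $\psi^\circ\in(1-\beta)\mathbb U$ with $d(\psi^\circ)=\lambda$.*

This assumption is in force throughout. Fix $\varepsilon\in(0,1/20]$. Let $\Lambda$ be an integer not smaller than any of

$$I+J,\quad N_j,\quad \lambda_i^{\pm1},\quad \mu_{ij}^{\pm1},\quad c_i^{-1},\quad \beta^{-1},\quad \varepsilon^{-1}.$$

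THEOREM 1 (Holding costs). *There is an absolute constant $C_0$ for which the following holds, with $K_*=(\varepsilon^{-1}\log\Lambda)^{C_0}$. Suppose $c_{ij}=c_i$, so that the running cost is $c\cdot X$. A randomized algorithm with running time $\exp(C_0\varepsilon^{-3}\log^2\Lambda)$ returns, with probability at least $1-1/\Lambda$, a policy $\hat\pi$ such that*

$$\mathcal C(\hat\pi)\le(1+14\varepsilon)V+K_*\|c\|.$$

*Each decision of $\hat\pi$ can be computed within the same time bound.*

The guarantee is purely multiplicative, with ratio $1+15\varepsilon$, whenever $V\ge K_*\|c\|/\varepsilon$. By Little's law this holds at every load if each class satisfies $\lambda_i/\max_j\mu_{ij}\ge K_*/\varepsilon$. It also holds for any fixed system whose optimal cost grows like a power of $1/\beta$, once $\beta$ is small.

In the Halfin–Whitt regime most customers are in service, and the cost of interest is that of the queues. For $\rho\in(0,1]$, the *$\rho$-system* has arrival rates $\rho\lambda$ and capacities $\rho N$. Let $V_\rho$ be its optimal cost. A *stationary pair* $(X,\Psi)$ is a stationary Markov population process together with the feedback allocation that drives it. By Lemma A.1, each $\rho$-system has a stationary pair with $EL(Y,\Psi)\le V_\rho$, which we call *optimal*. Fix optimal pairs for $\rho=1$ and $\rho=1/4$, and let $R_i$ be the larger of the two values of $E|X_i-EX_i|$.

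THEOREM 2 (Queue length costs). *Suppose $c_{ij}=0$, and let $\eta\in[1/\Lambda,1/20]$. With the running time and success probability of Theorem 1, the algorithm returns a policy such that*

$$\mathcal C(\hat\pi)\le V+20\varepsilon V_{1/4}+K_*\sum_ic_i\Big(\frac1\eta+\eta R_i+\frac{\eta^2R_i}\beta\Big).$$

The algorithm does not need to know $R_i$. The term $20\varepsilon V_{1/4}$ is measured against the optimal cost of the same network at a smaller scale, with no factor depending on $I$ or $J$.

COROLLARY 1 (Halfin–Whitt regime). *Fix $\mathcal E$, $\mu$ and $c$, with $c_{ij}=0$. Let $\lambda^n=n\bar\lambda+O(\sqrt n)$ and $N^n=n\bar N+O(\sqrt n)$, with $\bar\lambda$ and $\bar N$ positive. Assume the heavy traffic condition of [4]: exactly one allocation $\psi^*$ serves the rates $\bar\lambda$ within the capacities $\bar N$, and it fills every station. Assume also that Assumption 1 holds with $1/\beta^n=O(\sqrt n)$. Then, with $\eta=n^{-1/3}$ and $\Lambda=O(n)$,*

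$$\mathcal C^n(\hat\pi^n)\le V^n+O(\varepsilon\sqrt n)+O(K_*n^{1/3}).$$

*In particular, the choice $\varepsilon=1/\log n$ gives $\mathcal C^n(\hat\pi^n)-V^n=o(\sqrt n)$.*

The corollary allows cycles, nonbasic activities and incomplete resource pooling. Its benchmark includes policies that are not work conserving.

We end this section with the limits of these results. The running time is quasi-polynomial in the values of the parameters, not in their bit length. The constants are large, and the algorithm is not proposed for practical use. Abandonment and nonpreemptive service are not treated. We do not know whether polynomial time is possible, or whether the additive term in Theorem 1 can be removed.

**3. A convex program.** Below, $C$ denotes absolute constants, and $C_1$ is an absolute constant chosen large compared with all of them. Set

$$T=\Lambda^{\lceil C_1/\varepsilon\rceil},\qquad \ell=\lceil\log^2T\rceil,\qquad \kappa=\ell^9/\varepsilon^2,\qquad h=\Lambda^{-3}.$$

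Then $h\lambda_i\le1$ and $hd_i(\psi)\le1$ on $\mathbb U$. We use four conventions.

- $K$ denotes a deterministic quantity bounded by $(\ell/\varepsilon)^C$. Once $C_1$ is fixed, such quantities are at most $K_*$.
- A quantity is *moderate* if it is at most $(C_1\Lambda)^C$. Thus $K$ is moderate, and moderate quantities are at most $T^{\varepsilon/4}$.
- A quantity is *negligible* if it is at most $T^Ce^{-\ell/C}$. It is then smaller than any fixed negative power of $T$.
- $F\preceq G$ means that $E(F-G)^+$ is negligible. This relation is preserved by conditional expectations, convex combinations, and maxima of $T^C$ terms.

Let $\eta\le1/20$ be a positive parameter with $1/\eta$ moderate, and put $K_0=\kappa+2\ell/\eta$. Let $\mathbb T=\{0,h,\dots,T\}$. Let $\Delta_i$ be the least multiple of $h$ with $\lambda_i\Delta_i\ge\kappa$, and put $\kappa_i=2(1+\varepsilon)\lambda_i\Delta_i\le3\kappa$. A *slot* is a pair $(i,s)$ with $s\in\mathbb Z_+$ and $s\Delta_i\le T$. It is *available* at time $t$ if $s\Delta_i\le t$.

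A *schedule* is an array $u=(a(t),\psi(t))_{t\in\mathbb T}$ with $a(t)\in\mathbb R^{\mathcal I}$ and $\psi(t)\in\mathbb R^{\mathcal E}$. The variable $a$ counts dummy customers added to the system. Let $\mathbb K$ be the convex set of schedules satisfying

$$a(0)\in[0,T]^{\mathcal I},\qquad a(t)\in[0,2]^{\mathcal I}\ \ (t>0),\qquad \psi(t)\in(1-h)\mathbb U.$$

Given a schedule and a noise array $\xi=(\xi_{i,s})$, define, for times in $\mathbb T$,

$$\begin{aligned}S_i(t)&=h\sum_{r<t}d_i(\psi(r)),\qquad \Xi_i(t)=\sum_{s\Delta_i\le t}\xi_{i,s},\\ w_i(t)&=\sum_{r\le t}a_i(r)+\lambda_it-S_i(t)+\Xi_i(t),\qquad y_i(t)=w_i(t)-\psi_i(t),\\ b_i(t)&=\max_{r\le t}\,[S_i(t)-S_i(r)-(1+\varepsilon)\lambda_i(t-r)].\end{aligned}\tag{1}$$

We call $S$ the *clock*, $w$ the *state* and $b$ the *burst*. The safety stock requirement is $y_i\ge\eta b_i+K_0$, and its total violation is

$$\mathcal V=\sum_{i,t}\big(\eta b_i(t)+K_0-y_i(t)\big)^+.$$

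Let $\varphi(x)=x^2$ for $|x|\le T^2$, and $\varphi(x)=2T^2|x|-T^4$ otherwise. Set

$$\Phi_0(u,\xi)=\frac hT\sum_{t<T}L(y(t),\psi(t))+\frac{\Lambda^6}T\sum_i\varphi(w_i(T))+T^5\mathcal V.$$

This function is jointly convex, with a Lipschitz constant $L_0=T^C$. So is

$$\Phi(u,\xi)=\Phi_0(u,\xi)+L_0\operatorname{dist}(u,\mathbb K),$$

with constant $2L_0$. If $\hat u$ is the projection of $u$ on $\mathbb K$, then $\Phi_0(\hat u,\xi)\le\Phi(u,\xi)$. The projection acts separately at each time.

Suppose independent random variables are attached to the slots. A *plan* is a random schedule whose entry at time $t$ is a function of the variables available at $t$.

For the program, the variables $P_{i,s}$ are Poisson with mean $\kappa_i$, and the noise is

$$\xi_{i,s}=(-1)^s(P_{i,s}-\kappa_i).$$

For each slot, fix an orthonormal basis of the centered functions of $P^\circ_{i,s}=P_{i,s}\wedge\lceil2\kappa_i\rceil$. A *monomial* is a product of at most $k$ basis functions from distinct slots, where $k=\lceil C\varepsilon^{-1}\log T\rceil$ with a sufficiently large $C$. The monomials are orthonormal. Let $\mathcal P$ be the set of plans whose entries are linear combinations of available monomials, with coefficient vector of Euclidean norm at most $T^2$. The program is

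$$\Phi^*=\min_{u\in\mathcal P}E\Phi(u,\xi).$$

LEMMA 1. *In time $\exp(O(\varepsilon^{-3}\log^2\Lambda))$ one can find $u\in\mathcal P$ that, with probability at least $1-1/\Lambda$, satisfies $E\Phi(u,\xi)\le\Phi^*+1/\Lambda$.*

PROOF. There are $n\le T^{Ck}$ monomials. The objective is convex in the coefficients. One sample of $(P_{i,s})$ gives an unbiased subgradient, with second moment at most $T^Cn$, at a cost of $T^Cn$ operations.

After $m$ steps on a ball of radius $r$, with subgradients of second moment at most $G^2$, the averaged projected stochastic subgradient method has expected error $O(rG/\sqrt m)$ [23]. So $T^Cn$ steps give expected error at most $\Lambda^{-2}$, and Markov's inequality applies. Finally, $k\log T=O(\varepsilon^{-3}\log^2\Lambda)$. □

**4. From plans to policies.** The next result lets a plan, which expects noise at a steady pace, run the true system.

PROPOSITION 1. *Every $u\in\mathcal P$ for which $E\Phi(u,\xi)$ is moderate yields a policy with $\mathcal C(\hat\pi)\le E\Phi(u,\xi)+4\|c\|$.*

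PROOF. The policy works in independent cycles of length $T$. At the end of a cycle, all remaining customers move to a background queue, served from the reserve capacity $h\mathbb U$. We first describe one cycle, which starts empty.

*Reading the noise.* Let $A_i$ be the arrival process and $\Pi_i$ an independent unit Poisson process. The policy will use a schedule $\hat u\in\mathbb K$, held constant between grid points. Quantities derived from it carry a hat. *Virtual departures* are the points of $\Pi_i(\hat S_i(t))$.

View $A_i$ as a unit Poisson process run by the clock $\lambda_it$. Cut both unit processes into consecutive blocks of length $\kappa_i$. At time $s\Delta_i$, inspect the arrival process if $s$ is even and $\Pi_i$ if $s$ is odd.

- If its clock has passed the end of some unread block, *read* the oldest such block. Let $P_{i,s}$ be its number of points, and put $\tilde\xi_{i,s}=(-1)^s(P_{i,s}-\kappa_i)$.
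- Otherwise call the slot *masked*, and put $\tilde\xi_{i,s}=0$.

Obtain $\tilde u(t)$ from $u(t)$ by deleting every monomial that involves a masked slot. Let $\hat u$ be its projection on $\mathbb K$. The hatted quantities in (1), and $\hat{\mathcal V}$, are computed from $(\hat u,\tilde\xi)$.

For the analysis, give each masked slot an independent Poisson value $P_{i,s}$. Whether a slot is read, and which block it reads, depends only on counts read earlier. No block is read twice. By induction over the slots, the $P_{i,s}$ are therefore independent with the laws of Section 3. The values in masked slots keep these laws given the masks and the read counts. Hence $(\tilde u,\tilde\xi)$ is a conditional expectation of $(u,\xi)$, and Jensen's inequality gives

$$E\Phi_0(\hat u,\tilde\xi)\le E\Phi(\tilde u,\tilde\xi)\le E\Phi(u,\xi),\qquad E\tilde\xi=0.\tag{2}$$

*The allocation.* Define the virtual population

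$$X^v_i(t)=\Big\lceil\sum_{r\le t}\hat a_i(r)\Big\rceil+A_i(t)-\Pi_i(\hat S_i(t))+H_i(t),$$

where $H_i$ is the least nondecreasing $\mathbb Z_+$-valued process that keeps $X_i^v\ge\hat\psi_i$. The real allocation is $\Psi_{ij}=\hat\psi_{ij}X_i/X_i^v$, with $0/0=0$.

Each virtual departure is a real one with probability $X_i/X_i^v$. Equivalently, the controller observes real departures at rate $d_i(\Psi)$ and simulates the others at rate $d_i(\hat\psi)-d_i(\Psi)$. This preserves $X\le X^v$. Consequently

$$\Psi\le\hat\psi,\qquad 0\le Y_i\le X_i^v-\hat\psi_i.\tag{3}$$

*The safety stock suffices.* Fix $t\le T$, and let $t^-$ be the last grid point not after $t$. Let $r$ be the time of the last masked odd slot of class $i$ up to $t$, or $0$ if there is none. At time $r$ the elapsed but unread part of $\Pi_i$ is shorter than $\kappa_i$. After $r$, a block is read every $2\Delta_i$ time units. So at time $t$ the unread part has length at most

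$$2\kappa_i+\hat S_i(t)-\hat S_i(r)-(1+\varepsilon)\lambda_i(t-r)\le2\kappa_i+1+\hat b_i(t^-).$$

For the arrival process the same argument gives the bound $2\kappa_i$.

Apply Lemma A.2 with $\theta=\eta$ at the start of every block. Outside an event of negligible probability, the centered counts of the two unread parts have absolute values summing to at most

$$\eta\big(4\kappa_i+1+\hat b_i(t^-)\big)+2\ell/\eta\le\eta\hat b_i(t^-)+K_0-1.$$

We include $A_i(T)\le T^2$ in this good event. Its complement contributes negligibly to the expectations below, since the variables involved have fourth moments at most $T^C$. On the good event,

$$X_i^v(t)-H_i(t)\ge\hat w_i(t^-)-\eta\hat b_i(t^-)-K_0\ge\hat\psi_i(t)-\hat{\mathcal V},$$

so $H_i(T)\le\hat{\mathcal V}+1$. Since $E\Pi_i(\hat S_i(t))=E\hat S_i(t)$ and $E\tilde\xi=0$, we have $EX_i^v(t)\le E\hat w_i(t^-)+2+EH_i(T)$. By (3), the average cost within the cycle is at most

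$$\frac hT\sum_{t<T}EL(\hat y(t),\hat\psi(t))+\|c\|(3+E\hat{\mathcal V})+\text{negligible}.\tag{4}$$

*The background queue.* On the good event, also

$$X_i(T)\le\hat w_i(T)+\eta\hat b_i(T)+K_0+H_i(T)\le2\hat w_i(T)+2\hat{\mathcal V}+1.$$

Use this bound when $\hat{\mathcal V}\le1$ and $|\hat w_i(T)|\le T^2$, and use $X_i(T)\le T^2$ otherwise. For the leftover $Q=\|X(T)\|$ we obtain

$$EQ^2\le\Lambda\sum_i\big(8E\varphi(\hat w_i(T))+T^4E\hat{\mathcal V}+20\big).\tag{5}$$

Since $\hat y_i\ge-\hat{\mathcal V}$, (2) and the hypothesis show that $EQ^2$ is at most a moderate multiple of $T$.

Serve the background customers one at a time, in order of transfer, with a fraction $h$ of a suitable server. Their service rates are at least $\nu=\Lambda^{-4}$. The batches are i.i.d. and arrive $T$ apart. The work in a batch has mean at most $EQ/\nu\le T/2$ and second moment at most $2EQ^2/\nu^2$.

Kingman's bound [19] for deterministic interarrival times says that the mean wait is at most the variance of the work divided by twice the gap between $T$ and the mean work. Here this is at most $2EQ^2/(\nu^2T)$. The customers of a batch therefore spend a total expected time of at most

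$$EQ\cdot\frac{2EQ^2}{\nu^2T}+\frac{EQ^2}\nu\le\frac{2EQ^2}\nu$$

in the background. By (5), their cost per unit time is at most

$$\frac{\Lambda^6}T\sum_iE\varphi(\hat w_i(T))+2\Lambda^6T^3E\hat{\mathcal V}+\frac{40\Lambda^6}T.$$

Add this to (4) and use (2) and $\|c\|\ge1/\Lambda$. □

**5. Gaussian plans.** It remains to bound $\Phi^*$. This is easier with Gaussian noise, which is symmetric and hypercontractive.

LEMMA 2. *Let $Z$ be a centered Poisson variable of variance $\kappa'\in[\kappa/3,3\kappa]$. It can be coupled with a standard Brownian motion $B$ so that, with $G_\pm=B((1\pm\varepsilon)\kappa')$, both*

$$\|E[Z\mid G_-]-G_-\|_2\quad\text{and}\quad\|E[G_+\mid Z]-Z\|_2$$

*are negligible.*

PROOF. Write $Z$ as a sum of $\lceil\kappa'\rceil$ independent centered Poisson variables $Z_l$ of variance at most one. Then $\|Z_l\|_{2\ell}\le C\ell$.

Skorokhod's embedding [13, Theorem A.1] gives $Z=B(\vartheta)$ for a stopping time $\vartheta=\sum\vartheta_l$. Given the preceding steps, $\vartheta_l$ has mean $EZ_l^2$ and $\ell$th moment at most $2\,\ell!\,EZ_l^{2\ell}$. So $\|\vartheta_l\|_\ell\le C\ell^3$, and Burkholder's inequality yields

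$$\|\vartheta-\kappa'\|_\ell\le C\ell^4\sqrt{\kappa'}\le\varepsilon\kappa'/e.$$

Hence $E(|\vartheta-\kappa'|-\varepsilon\kappa')^+\le\kappa'e^{-\ell}$.

For $t=(1-\varepsilon)\kappa'$, optional stopping gives $E[B(\vartheta\vee t)\mid G_-]=G_-$, while $E(B(\vartheta\vee t)-Z)^2=E(t-\vartheta)^+$. For $t=(1+\varepsilon)\kappa'$, it gives $E[B(\vartheta\vee t)\mid Z]=Z$, while $E(B(\vartheta\vee t)-G_+)^2=E(\vartheta-t)^+$. Both claims follow. □

DEFINITION 1. A *Gaussian plan of amplitude* $\sigma$ is a $\mathbb K$-valued plan driven by independent standard normal variables $g_{i,s}$, taken with the noise $\xi_{i,s}=\sigma\sqrt{\kappa_i}\,g_{i,s}$. It is *safe* if $\eta b_i(t)+K_0\preceq y_i(t)$ for all $i$ and $t$.

A convex combination of safe plans is safe, with the corresponding combination of amplitudes.

PROPOSITION 2. *Suppose a safe Gaussian plan has amplitude $\sigma\in[(1-\varepsilon)^{-3/2},2]$, that $Ew_i(T)$ is moderate for each $i$, and that $EL(y(t),\psi(t))\le\bar C$ for all $t$. Then $\Phi^*\le\bar C+1/\Lambda$.*

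PROOF. Put $\alpha=\sqrt{1+\varepsilon}/\sigma\le1-\varepsilon$. Let

$$O_\alpha F(g)=E\big[F(\alpha g+\sqrt{1-\alpha^2}\,g')\mid g\big],$$

with $g'$ an independent copy of $g$, be the Ornstein–Uhlenbeck operator. If $u$ is the given plan, then $O_\alpha u$ is a Gaussian plan of amplitude $\sqrt{1+\varepsilon}$, with state $O_\alpha w$. Its mean running cost is unchanged, and by Jensen's inequality it is safe.

*The terminal term.* Safety gives $0\preceq w_i(T)$, so $E|w_i(T)|$ is moderate. Also $|w_i(T)|\le5\Lambda^3T+|\Xi_i(T)|$, where $\Xi_i(T)$ is centered normal with variance at most $9\lambda_i(T+\Delta_i)$. With $p=2-\varepsilon$, it follows that

$$E|w_i(T)|^p\le(6\Lambda^3T)^{1-\varepsilon}E|w_i(T)|+1.$$

Nelson's inequality [22] states that $\|O_\alpha F\|_2\le\|F\|_p$ when $\alpha^2\le p-1$, which holds here. Since $2(1-\varepsilon)/p\le1-\varepsilon/2$, the second moment of $O_\alpha w_i(T)$ is at most a moderate multiple of $T^{1-\varepsilon/2}$. The terminal term of $\Phi$ thus has mean at most $\Lambda^{-2}$. So the smoothed plan has $E\Phi\le\bar C+2\Lambda^{-2}$.

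*Truncation.* The operator $O_\alpha$ multiplies Hermite polynomials of degree $n$ by $\alpha^n$. Discard the terms of $O_\alpha u$ of degree above $k$. The result is still a plan. Every schedule in $\mathbb K$ has norm at most $T^2$, so the truncation error in $L^2$ is at most $(1-\varepsilon)^kT^2$. By the choice of $k$, this changes $E\Phi$ by at most $\Lambda^{-2}$.

*Return to Poisson noise.* Independently for each slot, couple $g_{i,s}$ with $P_{i,s}$ by Lemma 2, using a change of sign for odd $s$. Since $P(P_{i,s}\ge2\kappa_i)$ is negligible,

$$E\big[\sqrt{(1+\varepsilon)\kappa_i}\,g_{i,s}\mid P^\circ_{i,s}\big]=\xi_{i,s}+\text{an error negligible in }L^2.$$

Take the conditional expectation of the truncated plan given $P^\circ$. Each Hermite term involves at most $k$ slots, and the $L^2$ norm does not increase, so the result lies in $\mathcal P$. By joint convexity and the Lipschitz property, $E\Phi$ increases at most negligibly. □

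Lemma 1 and Propositions 1 and 2 combine as follows. If a plan as in Proposition 2 exists with $\bar C$ moderate, the algorithm returns, with probability at least $1-1/\Lambda$, a policy satisfying

$$\mathcal C(\hat\pi)\le\bar C+6\|c\|.\tag{6}$$

The Gaussian plan is needed only in the analysis.

**6. From policies to plans.** Let $\rho\in[1/4,1]$, and let $(X,\Psi)$ be a stationary pair of the $\rho$-system with $E\|X\|$ moderate. Stationarity gives $Ed(\Psi)=\rho\lambda$. For $t\in\mathbb T$ put

$$\psi^b(t)=\frac1{\rho h}\int_t^{t+h}\Psi\,ds\in\mathbb U,$$

and let $S^b$ be the corresponding clock. For grid points $r\le t$ define

$$D_i(r,t)=S^b_i(t)-S^b_i(r)-\lambda_i(t-r),\qquad v_i(t)=\max_{r\le t}\,[-D_i(r,t)-\varepsilon\lambda_i(t-r)].$$

Thus $v_i$ measures the recent lull in service. Both $|D_i|$ and $v_i$ are at most $T^2$.

Apply Lemma A.2 with $\theta=\varepsilon/8$ to the martingale part of $X_i$. Outside an event of negligible probability, for all $i$ and $r\le t$,

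$$\Big|D_i(r,t)+\frac{X_i(t)-X_i(r)}\rho\Big|\le\frac\varepsilon8\big(2\lambda_i(t-r)+D_i(r,t)\big)+\frac{32\ell}\varepsilon.\tag{7}$$

LEMMA 3. *Let $\sigma_\rho=(1-\varepsilon)/\sqrt{(1+\varepsilon)\rho}$. The pair $(X,\Psi)$ can be realized together with independent standard normal variables $g_{i,s}$ and a process $W$ so that the following hold.*

(i) *If $F$ is an integrable function of the path of $X$ on $[0,t+h)$, then $E[F\mid g]$ depends only on slots available at $t$.*

(ii) *We have $EW(t)=EX/\rho$. Up to an error negligible in $L^1$,*

$$E[W_i(t)\mid g]=\frac{EX_i}\rho+\lambda_it-E[S_i^b(t)\mid g]+\sigma_\rho\sqrt{\kappa_i}\sum_{s\Delta_i\le t}g_{i,s}.$$

(iii) *We have $X_i(t)/\rho-\eta v_i(t)-K/\eta\preceq W_i(t)$.*

PROOF. Attach to each slot an independent unit Poisson path of length $\kappa_i'=2(1-\varepsilon)\rho\lambda_i\Delta_i$. At time $s\Delta_i$, append this path to the *arrival tape* of class $i$ if $s$ is even, and to its *departure tape* if $s$ is odd.

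Draw $X(0)$ independently from the stationary law. Consume the arrival tape at speed $\rho\lambda_i$ and the departure tape at speed $d_i(\Psi)$. Each point encountered triggers the corresponding event. While a tape is exhausted, consume instead an independent spare Poisson path. Only unexposed Poisson material is ever consumed, so the events have the correct intensities and $X$ has the required law.

Let $\xi'_{i,s}$ be $(-1)^s$ times the centered count of the slot's path. Let $U_i(t)$ be the centered count of the unconsumed part of the arrival tape, minus that of the departure tape. Put $W=(X+U)/\rho$. Then

$$\rho W_i(t)=X_i(0)+\rho\lambda_it-\rho S_i^b(t)+\sum_{s\Delta_i\le t}\xi'_{i,s}+M_i'(t),$$

where $M'_i$ is the signed centered count of the spare material consumed.

Couple $g_{i,s}$ with $\xi'_{i,s}$ by Lemma 2, independently across slots. Then $E[\xi'_{i,s}\mid g]$ equals $\sqrt{(1-\varepsilon)\kappa_i'}\,g_{i,s}=\rho\sigma_\rho\sqrt{\kappa_i}\,g_{i,s}$ up to a negligible error. The process $M'$ remains a centered martingale when $X(0)$, the slot paths and $g$ are revealed at time zero. This proves (ii).

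The path of $X$ on $[0,t+h)$ is determined by $X(0)$, the spare paths and the slots available at $t$. This proves (i).

For (iii), look back to the last time each tape was empty. At time $t$, the unconsumed length is at most $\kappa_i'$ on the arrival tape and at most $\rho(v_i(t)+1)+\kappa_i'$ on the departure tape. Each unconsumed segment ends at a multiple of $\kappa_i'$. Apply Lemma A.2 with $\theta=\eta$ backward from each such multiple. This gives $|U_i(t)|/\rho\preceq\eta v_i(t)+K/\eta$. □

**7. Holding costs.** We now build the safety stock without relying on spare capacity. Delaying a plan preserves the capacity constraints. Averaging a delayed plan with its antithetic copy cancels its noise but retains a fraction of its past state.

Define lags by $\tau_1=h$ and $\tau_{l+1}=h\lceil(1+\varepsilon/4)\tau_l/h\rceil$, stopping at the first $\tau_m\ge T$. Then $m\le C\varepsilon^{-1}\log T$. Every positive $r\in\mathbb T$ has a lag in $[r,(1+\varepsilon/4)r]$. The algorithm is run with

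$$\eta=\varepsilon^2/(2m),$$

so that $1/\eta$ and $K_0$ are quantities of type $K$.

PROOF OF THEOREM 1. Let $\rho=(1-\varepsilon)^{10}$. Take an optimal stationary pair of the original system, and multiply its allocation by $\rho$. In the $\rho$-system this gives the same Markov chain slowed down by the factor $\rho$. We obtain a stationary pair with

$$c\cdot EX\le V,\qquad \Psi_i\le\rho X_i.$$

By Lemma A.1, $E\|X\|$ is moderate.

*A plan with a proportional margin.* From (7), $v_i(t)\preceq X_i(t)/\rho+K$. Lemma 3(iii) then gives

$$(1-\eta)X_i(t)/\rho\preceq W_i(t)+K.$$

The mean number of arrivals in one grid step is at most one, so $\psi_i^b(t)\preceq X_i(t)+\ell$. Since $\rho/(1-\eta)\le1-\varepsilon$, we conclude that

$$\psi_i^b(t)\preceq(1-\varepsilon)W_i(t)+K.$$

Let $\delta=\Lambda^{-2}$ and define

$$\psi^1(t)=(1-\delta)E[\psi^b(t)\mid g]+\delta\psi^\circ,\qquad x_i=(1-\delta)EX_i/\rho+K_1.$$

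Take $a(0)=x$ and $a(t)=0$ for $t>0$. Since $\delta\beta\ge h$, Lemma 3 shows that this is a Gaussian plan of amplitude $(1-\delta)\sigma_\rho$. Its state is $w^1=(1-\delta)E[W\mid g]+K_1$, up to a negligible error. As $\delta\psi_i^\circ\le1$, a suitable constant $K_1$ of type $K$ ensures that $(\psi^1,w^1)$ satisfies

$$\psi_i(t)+K_0+\kappa\preceq(1-\varepsilon)w_i(t).\tag{8}$$

The mean $\bar\psi=E\psi^1(t)$ does not depend on $t$. It satisfies $d(\bar\psi)=\lambda$, and $Ew^1(t)=x$. Taking expectations shows that the constant pair $(\bar\psi,x)$ also satisfies (8).

*Delayed antithetic copies.* For $t<0$ put $\psi(t)=\bar\psi$, $w(t)=x$, $S(t)=\lambda t$ and $\Xi(t)=0$. For $t\in\mathbb T$ define recursively

$$\psi(t;g)=(1-\varepsilon)\psi^1(t;g)+\frac\varepsilon{2m}\sum_{l=1}^m\big[\psi(t-\tau_l;g)+\psi(t-\tau_l;-g)\big].\tag{9}$$

With the same $a$ as before, regard this as a Gaussian plan of amplitude

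$$\sigma=(1-\varepsilon)(1-\delta)\sigma_\rho\in[(1-\varepsilon)^{-3/2},2].$$

The map $\psi\mapsto\lambda t-S(t)$ is affine and commutes with delays, because $d(\bar\psi)=\lambda$. The noise terms within each bracket of (9) cancel. Hence the state obeys the same recursion:

$$w(t;g)=(1-\varepsilon)w^1(t;g)+\frac\varepsilon{2m}\sum_{l=1}^m\big[w(t-\tau_l;g)+w(t-\tau_l;-g)\big].\tag{10}$$

Both recursions are convex combinations. By induction on $t$, $Ew(t)=x$, and $(\psi,w)$ satisfies (8) with no increase in the bound on the expected violation.

By (8), all the states in (10) are nonnegative in the sense of $\preceq$. Therefore

$$w_i(t-\tau_l)\preceq(2m/\varepsilon)\,w_i(t),\qquad l=1,\dots,m.\tag{11}$$

*Safety.* Given $r<t$, choose a lag $\tau\in[t-r,(1+\varepsilon/4)(t-r)]$. Since $S_i$ is nondecreasing,

$$\begin{aligned}S_i(t)-S_i(r)-(1+\varepsilon)\lambda_i(t-r)&\le S_i(t)-S_i(t-\tau)-(1+\varepsilon/2)\lambda_i\tau\\&=w_i(t-\tau)-w_i(t)+\Xi_i(t)-\Xi_i(t-\tau)-\varepsilon\lambda_i\tau/2.\end{aligned}$$

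The noise increment is centered normal with variance at most $9\lambda_i(\tau+\Delta_i)$. So

$$\Xi_i(t)-\Xi_i(t-\tau)\preceq3\sqrt{\ell\lambda_i(\tau+\Delta_i)}\le\varepsilon\lambda_i\tau/2+\kappa.$$

With (11), this gives $b_i(t)\preceq(2m/\varepsilon)w_i(t)+\kappa$. By (8) and the choice of $\eta$,

$$\eta b_i(t)+K_0\preceq\varepsilon w_i(t)+K_0+\kappa\preceq y_i(t).$$

The plan is therefore safe. Its mean running cost is $c\cdot x\le V/\rho+K_1\|c\|$, and $x$ is moderate. Since $1/\rho\le1+14\varepsilon$, the theorem follows from (6). □

**8. Queue length costs.** In the Halfin–Whitt regime a safety stock proportional to the whole population would be too expensive. We instead raise the stock with dummy customers and lower it with spare capacity.

LEMMA 4. *Let $\rho\in\{1,1/4\}$, and let $(X,\Psi)$ be the optimal pair of the $\rho$-system. There is a safe Gaussian plan of amplitude $(1-\varepsilon)\sigma_\rho$, with $Ew_i(T)$ moderate, such that for all $i$ and $t$,*

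$$Ey_i(t)\le EY_i/\rho+K\big(1/\eta+\eta R_i+\eta^2R_i/\beta\big).$$

PROOF. Let $\nu_i=\varepsilon\beta\lambda_i/2$, and define, over grid points,

$$z_i(t)=\max_{r\le t}\big[|D_i(r,t)|-\varepsilon\lambda_i(t-r)/2\big],\qquad q_i(t)=\max_{r\le t}\big[2\eta z_i(r)-\nu_i(t-r)\big].$$

The process $q$ is the stock. Put

$$\psi'(t)=(1-\varepsilon)\psi^b(t)+\varepsilon(1+\beta/2)\psi^\circ\in(1-\varepsilon\beta/2)\mathbb U\subset(1-h)\mathbb U,$$

$$a_i'(0)=(1-\varepsilon)EX_i/\rho+\varepsilon(1+\beta/2)\psi_i^\circ+K_1/\eta,\qquad a'_i(t)=q_i(t)-q_i(t-h)+\nu_ih\quad(t>0).$$

In one step $z_i$ rises by at most one, so $a_i'(t)\in[0,2]$ for $t>0$. By Lemma 3(i), $(a,\psi)=E[(a',\psi')\mid g]$ is a $\mathbb K$-valued plan. Give it the amplitude $(1-\varepsilon)\sigma_\rho$.

The clock of $\psi'$ is $(1-\varepsilon)S^b+\varepsilon\lambda t+\nu t$. By Lemma 3(ii), up to a negligible error,

$$y_i(t)=E\big[(1-\varepsilon)(W_i(t)-\psi_i^b(t))+q_i(t)\,\big|\,g\big]+K_1/\eta.\tag{12}$$

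We have $\psi_i^b(t)\preceq X_i(t)/\rho+4\ell$ and $v_i\le z_i$. So Lemma 3(iii) gives $-\eta z_i-K/\eta\preceq W_i-\psi_i^b$. The burst of $\psi'$ is at most $z_i$, so by convexity $b_i\le E[z_i\mid g]$. Since $q_i\ge2\eta z_i$, (12) shows that the plan is safe for a suitable $K_1$ of type $K$.

By (12), all remaining claims follow from

$$Eq_i(t)\le K\big(1+\eta R_i+\eta^2R_i/\beta\big).\tag{13}$$

To prove (13), drop the index $i$, and let $\Gamma(t)=|X(t)-EX|\wedge T^2$. By (7), outside an event of negligible probability,

$$|D(r,t)|\le5|X(t)-X(r)|+\varepsilon\lambda(t-r)/3+K.$$

Together with $z\le T^2$, this gives $z(t)\le2\max_{r\le t}[5\Gamma(r)-\varepsilon\lambda(t-r)/6]+K$. Hence

$$q(t)\le20\eta\max_{r\le t}\,[\Gamma(r)-\gamma(t-r)]+K,\qquad\gamma=\frac{\varepsilon\lambda}{30}\wedge\frac\nu{20\eta}.\tag{14}$$

To bound this maximum, extend $X$ to a two-sided stationary process. By Lemma A.2, outside an event of negligible probability, every subinterval $[s,s']$ of $[-T^3,T^3]$ contains at most $2\lambda(s'-s)+2\ell$ arrivals.

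Suppose the maximum in (14) is attained at $r$, and that $G=\Gamma(r)>8\ell$. The maximum is nonnegative, so $t-r\le G/\gamma$. The process $X$ rises only through arrivals. Therefore $\Gamma\ge G/2$ on an interval of length $G/(8\lambda)$. This interval ends at $r$ if $X(r)>EX$, and it starts at $r$ otherwise.

Let $s$ be the power of two in $[2G/\gamma,4G/\gamma)$. The interval lies in $[t-s,t+s]$, so the average of $\Gamma$ over $[t-s,t+s]$ is at least $G\gamma/(128\lambda)$. Only $O(\log T)$ values of $s$ can occur, and each of the corresponding averages has mean at most $R$. Thus the maximum in (14) has mean at most $K(1+R\lambda/\gamma)$. Since $\lambda/\gamma\le(40/\varepsilon)(1+\eta/\beta)$, (13) follows. □

PROOF OF THEOREM 2. Combine the plans of Lemma 4 for $\rho=1$ and $\rho=1/4$, with weights $1-5\varepsilon$ and $5\varepsilon$. The result is safe. Its amplitude is $(1+5\varepsilon)(1-\varepsilon)^2/\sqrt{1+\varepsilon}$, which lies in $[(1-\varepsilon)^{-3/2},2]$ because $(1+5\varepsilon)(1-\varepsilon)^4\ge1$. Its mean running cost is at most

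$$V+20\varepsilon V_{1/4}+K\sum_ic_i\big(1/\eta+\eta R_i+\eta^2R_i/\beta\big).$$

This quantity is moderate by Lemma A.1, so (6) applies. □

PROOF OF COROLLARY 1. By Lemma A.1, $V^n$ and $V_{1/4}^n$ are $O(\sqrt n)$. In view of Theorem 2, it suffices to prove $R_i=O(\sqrt n)$. The argument is a stationary version of the leaf induction in [3, Proposition 1].

Fix $\rho\in\{1,1/4\}$ and the optimal pair. Call a stationary process $F$ *small* if $E|F-EF|=O(\sqrt n)$. The queues $Y_i$ are small, by the bound on the cost.

The vector $E\Psi/(\rho n)$ satisfies, up to errors of order $n^{-1/2}$, the linear system whose only solution is $\psi^*$. Hoffman's bound [16] states that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. Hence $E\Psi=\rho n\psi^*+O(\sqrt n)$. The number of idle servers at each station, and $\Psi_{ij}$ whenever $\psi^*_{ij}=0$, are then nonnegative with mean $O(\sqrt n)$. So they are small.

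The activities with $\psi^*_{ij}>0$ form a forest. Otherwise we could perturb $\psi^*$ around a cycle while preserving every $d_i$ and all station loads but one. One of the two signs of the perturbation does not raise that load, which contradicts uniqueness.

Root each tree at a class and proceed from the leaves. Suppose all activities leading down from a given node are small.

- If the node is a station, its capacity identity shows that the activity leading up from it is small.
- If the node is a class $i$ with parent $j$, then $X_i-\Psi_{ij}$ is small. Hence $dX_i=(F-\mu_{ij}X_i)\,dt+dM$, where $F$ is small and $E\langle M\rangle_t=2\rho\lambda_i^nt$. By stationarity,
$$X_i(0)=\int_{-\infty}^0e^{\mu_{ij}s}\,\big(F(s)\,ds+dM(s)\big).$$
So $X_i$ is small, and then so is $\Psi_{ij}$.
- If the node is the root, then $X_i=Y_i+\Psi_i$ is small.

Thus every $X_i$ is small. □

## APPENDIX

LEMMA A.1. *For $\rho\in(0,1]$ there is a stationary pair of the $\rho$-system with $EL(Y,\Psi)\le V_\rho$. Moreover, $V_\rho\le\|N\|+\|c\|/\beta$, and the term $\|N\|$ can be dropped if $c_{ij}=0$. In particular, $E\|X\|\le\|N\|+\Lambda V_\rho\le\Lambda^C$ for this pair.*

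PROOF. Put $\psi=\rho\psi^\circ/(1-\beta)$, and use the policy $\Psi_{ij}=\psi_{ij}\min(1,X_i/\psi_i)$. Each $X_i$ is then a birth and death process. When $X_i\ge\psi_i$, its ratio of birth rate to death rate is $1-\beta$. So $EY_i\le1/\beta$, which gives the bounds on $V_\rho$.

Existence follows from the usual occupation measure argument [9]. For a policy of finite cost, the mean empirical measures of $(X,\Psi)$ are tight, because $c_i>0$ and $\Psi$ is bounded. Any limit satisfies the balance equations and has no greater cost. The same compactness gives a measure of least cost among those satisfying the balance equations.

Replace $\Psi$ by its conditional mean given $X$ under this measure. Feasibility is preserved by convexity, and balance and cost are preserved by linearity. The transition rates are bounded, so the law of $X$ is invariant for the resulting chain. □

LEMMA A.2. *Let $M$ be a compensated counting process, or the difference of two such processes without common jumps. Suppose its total compensator $\langle M\rangle$ is continuous. For fixed $r$ and $\theta\in(0,1]$, with probability at least $1-2e^{-\ell}$,*

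$$|M(t)-M(r)|\le\theta\big(\langle M\rangle_t-\langle M\rangle_r\big)+\ell/\theta\qquad\text{for all }t\ge r.$$

PROOF. Since $e^{\pm\theta}-1\mp\theta\le\theta^2$, the processes $\exp(\pm\theta M-\theta^2\langle M\rangle)$ are supermartingales. Apply the maximal inequality from time $r$. □
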